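# A short proof of the classification of Scott complexities of linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonzalez and Rossegger determined the Scott sentence complexities of countable linear orders, apart from one case that was later settled by Gonzalez, Harrison-Trainor and Ho. We give a short, self-contained proof of the complete classification. A single construction at level $\alpha$ produces orders of complexities $\Pi_{\alpha+1}$, $d\text{-}\Sigma_{\alpha+1}$ and $\Sigma_{\alpha+2}$, together with the input for the same construction at level $\alpha+1$.

## 1. Introduction

A *Scott sentence* for a countable structure is a sentence of $L_{\omega_1\omega}$ that characterizes it up to isomorphism among countable structures. The *Scott complexity*, or Scott sentence complexity, of the structure is the least of the classes $\Sigma_\alpha$, $\Pi_\alpha$, $d\text{-}\Sigma_\alpha$ ($1\le\alpha<\omega_1$) that contains such a sentence.

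**Theorem.** *The Scott complexities of countable linear orders are exactly*

- $\Pi_\alpha$ *for every* $\alpha\ge1$,
- $d\text{-}\Sigma_\alpha$ *for every successor* $\alpha\ge 1$,
- $\Sigma_\alpha$ *for every successor* $\alpha\ge4$.

**Previous results.** For arbitrary structures the list is the same with $\Sigma_3$ added, by A. Miller [10] and Alvir, Greenberg, Harrison-Trainor and Turetsky [1]. For linear orders, the theorem is the main result of Gonzalez and Rossegger [8, Table 2], except that they left open $\Sigma_{\lambda+1}$ for limit $\lambda$. That case is due to Gonzalez, Harrison-Trainor and Ho [6]. These two papers together give the only previous proof I know. (The paper [8] also analyses the Friedman–Stanley embedding. That analysis is not needed for the classification and is not treated here.)

The proof in [8] lifts low-level examples by multiplying them by $\mathbb Z^\alpha$. This requires a three-part transfinite induction on powers of $\mathbb Z$, two transfer lemmas, and the definability of iterated block relations [2]. The cases $\Sigma_4$, $\Sigma_5$, $\Sigma_{\lambda+2}$ and $\Sigma_{\lambda+3}$ each have their own example and their own computation of automorphism orbits. The proof also uses Ash's analysis of ordinals [3], the correspondence between orbits and Scott sentences [11], and a result on Scott ranks of sums [7].

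**What is new.** The proof below uses none of that machinery. Its only outside inputs are Cantor's characterization of $\mathbb Q$ and, for $\Sigma_{\lambda+1}$, the Baire category theorem.

The idea is to make the construction feed itself. Given a suitable pair $A\le_\alpha B$, put $X=A\mathbb Q$ and $Y=B\mathbb Q$. Then
$$X,\qquad X+B+X,\qquad X+B+Y$$
have complexities $\Pi_{\alpha+1}$, $d\text{-}\Sigma_{\alpha+1}$ and $\Sigma_{\alpha+2}$. One step in the proof is the inequality $X+Y\le_{\alpha+1}X$. After adding end markers, this is a suitable pair for the next level. At limit levels the same proposition applies, with $A$ replaced by a sequence converging to $B$. As a by-product, every complexity in the theorem is attained by an order whose blocks are all finite.

**Borrowed ideas.** The shape $X+B+B\mathbb Q$ and the argument for its lower bound, the example $2\mathbb Q+1+\mathbb Q$, the use of an $\omega$-sum for $\Pi_\lambda$, and the first half of Proposition 3 come from [8]. The use of an almost periodic $\mathbb Z$-sum for $\Sigma_{\lambda+1}$ comes from [6]. Finite blocks serve as markers in [5]. Building pairs of structures one level at a time is familiar from back-and-forth trees [9].

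## 2. Preliminaries

Orders are countable and nonempty. We write $k$ for the $k$-element order and $A\mathbb Q$ for the sum of $\mathbb Q$ copies of $A$. A *$\mathbb Q$-sum* is a sum whose index order is dense without endpoints, and hence isomorphic to $\mathbb Q$. A *block* is a class of the equivalence relation "only finitely many points lie between $x$ and $y$".

The $\Sigma_0$ and $\Pi_0$ formulas are the finitary quantifier-free ones. For $\alpha>0$, a $\Sigma_\alpha$ formula is a countable disjunction of formulas $\exists\bar x\,\psi$, where each $\psi$ is $\Pi_\beta$ for some $\beta<\alpha$. The $\Pi_\alpha$ formulas are their negations. A $d\text{-}\Sigma_\alpha$ formula is the conjunction of a $\Sigma_\alpha$ and a $\Pi_\alpha$ formula. Up to equivalence, $\Sigma_\alpha$ is closed under $\exists$, countable disjunctions and finite conjunctions, and dually for $\Pi_\alpha$.

An order with a $\Pi_\alpha$ Scott sentence and no $\Sigma_\alpha$ one has complexity $\Pi_\alpha$, and dually. An order with a $d\text{-}\Sigma_\alpha$ Scott sentence and neither a $\Sigma_\alpha$ nor a $\Pi_\alpha$ one has complexity $d\text{-}\Sigma_\alpha$.

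The axioms of linear orders are tacitly part of every Scott sentence we write. Let $J$ be an interval whose ends are variables or $\pm\infty$. If $\varphi$ is $\Sigma_\alpha$ or $\Pi_\alpha$ with $\alpha\geq2$, then so is "$J$ is nonempty and satisfies $\varphi$". When $\varphi$ is a Scott sentence for $C$, we abbreviate this to "$J\cong C$".

We use the standard back-and-forth relations [4]. Write $(K,\bar a)\le_0(L,\bar b)$ if $\bar a$ and $\bar b$ satisfy the same atomic formulas. For $\alpha>0$, write $(K,\bar a)\le_\alpha(L,\bar b)$ if for every $\beta<\alpha$ and every tuple $\bar d$ in $L$ there is an *answer* $\bar c$ in $K$ with $(L,\bar b\bar d)\le_\beta(K,\bar a\bar c)$. Write $\equiv_\alpha$ if both $\le_\alpha$ and $\ge_\alpha$ hold. We need three standard facts.

**(B1)** If $(K,\bar a)\le_\alpha(L,\bar b)$, then every $\Pi_\alpha$ formula true of $\bar a$ is true of $\bar b$. Indeed, by induction, the answer to a counterexample in $L$ is a counterexample in $K$. In particular, *if $K\le_\alpha L$ and $K\not\cong L$, then $K$ has no $\Pi_\alpha$ Scott sentence and $L$ has no $\Sigma_\alpha$ Scott sentence.*

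**(B2)** The relation $\le_\alpha$ implies $\equiv_\beta$ for all $\beta<\alpha$. For $\alpha>0$, it holds if and only if $\le_{\beta+1}$ holds for all $\beta<\alpha$. Both statements follow directly from the definition.

**(B3)** If $(K_i,\bar a_i)\le_\alpha(L_i,\bar b_i)$ for all $i$ in an order $I$, and all but finitely many of the tuples are empty, then $(\sum_i K_i,\bar a)\le_\alpha(\sum_i L_i,\bar b)$ for the concatenated tuples. This follows by induction, answering in each summand separately.

The next two lemmas are our main tools for lower and upper bounds respectively.

**Lemma 1.** *Suppose every finite subset of $L$ is disjoint from some interval $J$ of $L$ with the following property: replacing $J$ by some $J'\ge_\alpha J$ turns $L$ into a copy of $K$. Then $K\le_{\alpha+1}L$.*

*Proof.* Given $\bar d$ in $L$, choose such a $J$ disjoint from $\bar d$, and identify $K$ with the result of the replacement. Then $(L,\bar d)\le_\alpha(K,\bar d)$ by (B3). ∎

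**Lemma 2.** *Let $L=\sum_{i\in I}C_i\mathbb Q$, where each $C_i$ has a first point, a last point and a $\Pi_{\alpha+1}$ Scott sentence, and $\alpha\geq 1$. Suppose that for each $i$ some $\Sigma_\alpha$ formula $c_i(u,v)$ holds in $L$ exactly when $[u,v]$ is one of the summands of $C_i\mathbb Q$. Then $L$ has a $\Pi_{\alpha+1}$ Scott sentence.*

*Proof.* Call $[u,v]$ an *$i$-box* if $u\le v$ and $c_i(u,v)$. The sentence says:

- every point lies in a box, and any two boxes are equal or disjoint;
- every $i$-box is isomorphic to $C_i$;
- for $i<j$, every $i$-box lies to the left of every $j$-box;
- for each $i$, the $i$-boxes form a nonempty dense order without endpoints.

Each clause is a countable conjunction of sentences $\forall\bar x(\sigma\to\tau)$ with $\sigma\in\Sigma_\alpha$ and $\tau\in\Pi_{\alpha+1}$, so it is $\Pi_{\alpha+1}$. The clauses hold in $L$, and by Cantor's theorem they determine $L$. ∎

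## 3. The lowest levels and the impossible complexities

Every infinite order $K$ satisfies $K\le_2\mathbb Q$. To see this, answer $\bar d$ in $\mathbb Q$ by any $\bar c$ in $K$ ordered in the same way. Then $(\mathbb Q,\bar d)\le_1(K,\bar c)$, because $\mathbb Q$ is dense without endpoints.

**Proposition 3.** *An order with a $\Sigma_3$ Scott sentence has finitely many pairs of adjacent points. An order with finitely many such pairs has a $d\text{-}\Sigma_2$ Scott sentence. Hence no order has complexity $\Sigma_3$.*

*Proof.* Let $\bar p$ witness in $L$ a disjunct $\exists\bar x\,\psi$ of the Scott sentence, with $\psi\in\Pi_2$. Replace each infinite open interval cut out by $\bar p$ with $\mathbb Q$. By (B3) and (B1), the new order satisfies $\psi(\bar p)$, so it is isomorphic to $L$. It has finitely many adjacent pairs.

Now let $L$ have finitely many adjacent pairs. Let $\bar c$ list, in increasing order, the endpoints of $L$ and the members of these pairs. Each open interval cut out by $\bar c$ is empty or isomorphic to $\mathbb Q$. Let $\delta(\bar x)$ be the $\Pi_1$ formula saying that $\bar x$ is increasing and that the intervals which are empty for $\bar c$ are empty for $\bar x$.

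A tuple satisfying $\delta$ in $L$ contains the endpoints of $L$. It also contains as many adjacent pairs as $\bar c$ does, hence all of them. So it equals $\bar c$, and
$$\exists\bar x\,\delta\ \wedge\ \forall\bar x\,(\delta\to\text{each of the other intervals is}\cong\mathbb Q)$$
is a $d\text{-}\Sigma_2$ Scott sentence. ∎

A $\Sigma_2$ sentence true in $L$ is true in any finite suborder containing the witnesses. So only finite orders can have $\Sigma_2$ Scott sentences. Finite orders have $d\text{-}\Sigma_1$ Scott sentences, but no $\Sigma_1$ ones, since $\Sigma_1$ sentences pass to extensions. This excludes the complexities $\Sigma_1$ and $\Sigma_2$.

It also follows that
$$1,\qquad 2,\qquad \mathbb Q,\qquad \mathbb Q+2+\mathbb Q$$
have complexities $\Pi_1$, $d\text{-}\Sigma_1$, $\Pi_2$ and $d\text{-}\Sigma_2$. For the second and fourth we also use $2\le_1 1$ and $\mathbb Q+2+\mathbb Q\le_2\mathbb Q$.

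Finally, let $\lambda$ be a limit ordinal. A $\Sigma_\lambda$ conjunct of a Scott sentence can be replaced by one of its true disjuncts, which has level below $\lambda$. This excludes $\Sigma_\lambda$ and $d\text{-}\Sigma_\lambda$.

It remains to realize $\Pi_{\alpha+1}$, $d\text{-}\Sigma_{\alpha+1}$ and $\Sigma_{\alpha+2}$ for all $\alpha\ge2$, and $\Pi_\lambda$ and $\Sigma_{\lambda+1}$ for all limit $\lambda$.

## 4. The construction

Let $\alpha\ge2$. An *$\alpha$-seed* consists of orders $A_n$ ($n<N$) and $B$, each with a first and a last point, where $N$ is $1$ or $\omega$, such that the following hold.

**(S1)** The orders $A_n$, $B$ and $B\mathbb Q$ have $\Pi_{\alpha+1}$ Scott sentences.

**(S2)** There are $\Sigma_\alpha$ formulas $a_n(u,v)$ and a $\Pi_\alpha$ formula $b(u,v)$ which, in every $\mathbb Q$-sum of members of the seed, express "$[u,v]$ is a summand $A_n$" and "$[u,v]$ is a summand $B$".

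**(S3)** For each $\beta<\alpha$ there is $n<N$ such that $K\le_{\beta+1}L$ whenever $K$ is a $\mathbb Q$-sum of orders from $\{A_m:m\ge n\}$ and $L$ is a $\mathbb Q$-sum of orders from $\{A_m:m\ge n\}\cup\{B\}$.

We will use $N=1$ at successor levels and $N=\omega$ at limit levels.

**Example 4.** *The orders $A_0=2$ and $B=1$ form a $2$-seed.* Condition (S1) is clear. For (S2), let $a_0$ say that $v$ is the immediate successor of $u$, and let $b$ say that $u=v$ and $u$ is adjacent to no point.

For (S3), view a $\mathbb Q$-sum $L$ of $1$'s and $2$'s as a suborder of $2\mathbb Q$, summand by summand. Answer each $\bar d$ in $L$ by itself. Each open interval cut out by $\bar d$ is empty in both orders or infinite in both. So $(L,\bar d)\le_1(2\mathbb Q,\bar d)$, and hence $2\mathbb Q\le_2L$.

**Proposition 5.** *Given an $\alpha$-seed, put*
$$X=A_0\mathbb Q+A_1\mathbb Q+\cdots,\qquad R=\cdots+A_1\mathbb Q+A_0\mathbb Q,\qquad Y=B\mathbb Q,$$
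*where $X=R=A_0\mathbb Q$ if $N=1$.*

*(a) The orders $X$, $X+B+R$ and $X+B+Y$ have complexities $\Pi_{\alpha+1}$, $d\text{-}\Sigma_{\alpha+1}$ and $\Sigma_{\alpha+2}$ respectively.*

*(b) $X+Y\le_{\alpha+1}X$. Both orders have $\Pi_{\alpha+2}$ Scott sentences and no endpoints. Some $\Sigma_{\alpha+1}$ sentence holds in $X+Y$ and fails in $X$.*

*Proof.* **Upper bounds.** By (S1) and Lemma 2, the orders $X$, $R$, $B$ and $Y$ have $\Pi_{\alpha+1}$ Scott sentences. By Lemma 2 at level $\alpha+1$, the order $X+Y$ has a $\Pi_{\alpha+2}$ Scott sentence. For $V\in\{R,Y\}$, let $\chi_V(u,v)$ be the $\Pi_{\alpha+1}$ formula
$$(-\infty,u)\cong X\ \wedge\ [u,v]\cong B\ \wedge\ (v,\infty)\cong V.$$
Then $\exists uv\,\chi_Y$ is a $\Sigma_{\alpha+2}$ Scott sentence for $X+B+Y$. Likewise $\exists uv\,b\wedge\forall uv\,(b\to\chi_R)$ is a $d\text{-}\Sigma_{\alpha+1}$ Scott sentence for $X+B+R$. The last sentence required in (b) is $\exists uv\,b$.

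**Lower bounds.** By a summand we mean a single copy of some $A_n$ or of $B$. A *tail* of a $\mathbb Q$-sum is the whole sum or the part to the right of one summand. *Heads* are defined symmetrically. Tails and heads are again $\mathbb Q$-sums, and they can be shortened to avoid any given finite set.

We claim that for every tail $X'$ of $X$ and every head $R'$ of $R$,
$$X'\le_\alpha X'+Y,\qquad R'\le_\alpha Y+R',\qquad X'+R'\le_\alpha X'+B+R'.\tag{1}$$
By (B2) it suffices to prove $\le_{\beta+1}$ for each $\beta<\alpha$. Take $n$ from (S3). By (B3) we may shorten $X'$ and $R'$, so assume that they contain only summands $A_m$ with $m\ge n$. Then each inequality is an instance of (S3).

Apply Lemma 1, taking the left sides in (1) as $J$ and the right sides as $J'$. This gives, for every tail $X'$,
$$X'+Y\le_{\alpha+1}X',\qquad Y+R\le_{\alpha+1}R,\qquad X+B+R\le_{\alpha+1}X+R.\tag{2}$$
Since $Y\cong Y+B+Y$, the first two inequalities in (2) and (B3) give
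$$X+Y+R\le_{\alpha+1}X+B+R,\qquad X'+Y\le_{\alpha+1}X'+B+Y.\tag{3}$$
Every finite subset of $X+Y$ avoids an interval $X'+Y'$, where $X'$ is a tail of $X$ and $Y'$ is a head of $Y$. As $Y'\cong Y$, Lemma 1 and the second inequality in (3) give
$$X+B+Y\le_{\alpha+2}X+Y.\tag{4}$$

By (S2), the order type of the set of $B$-summands is an isomorphism invariant of these $\mathbb Q$-sums. Its values are:

| Order | Order type of the $B$-summands |
|---|---|
| $X$, $\ X+R$ | empty |
| $X+B+R$ | $1$ |
| $X+Y$, $\ X+Y+R$ | $\mathbb Q$ |
| $X+B+Y$ | $1+\mathbb Q$ |

Now apply (B1). By (2), $X$ has no $\Sigma_{\alpha+1}$ Scott sentence. By (2) and (3), $X+B+R$ has neither a $\Pi_{\alpha+1}$ nor a $\Sigma_{\alpha+1}$ one. By (4), $X+B+Y$ has no $\Pi_{\alpha+2}$ one. The inequality in (b) is the first one in (2), with $X'=X$. ∎

## 5. Making seeds

To turn the pair in Proposition 5(b) into a seed, we only need to mark where each summand begins and ends.

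Fix $k\geq 1$, and call a point *marked* if its block has exactly $k$ points. The statement "the block of $x$ has at least $k$ points" is $\Sigma_2$. So "$x$ is marked" is $\Sigma_3$, as is "the interval $J$ contains at least $j$ marked points". Therefore
$$\text{“$J$ contains exactly $j$ marked points”}\tag{5}$$
is both $\Sigma_4$ and $\Pi_4$. In orders with no block larger than $k$, being marked is $\Sigma_2$, so (5) is both $\Sigma_3$ and $\Pi_3$.

**Lemma 6.** *Let $\alpha\ge3$ and $N\in\{1,\omega\}$. Let $E_n$ ($n<N$) and $F$ be orders without endpoints that have $\Pi_{\alpha+1}$ Scott sentences. Assume:*

*(i) for each $n$, some $\Sigma_\alpha$ sentence $\sigma_n$ holds in $E_n$ and fails in $F$ and in every other $E_m$;*

*(ii) for each $\beta<\alpha$ there is $n<N$ such that $E_m\le_{\beta+1}F$ and $E_m\le_{\beta+1}E_{m'}$ for all $m,m'\ge n$;*

*(iii) none of these orders has a block of size $k$, and if $\alpha=3$, all their blocks have size less than $k$.*

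*Then $A_n=k+E_n+k$ and $B=k+F+k$ form an $\alpha$-seed.*

*Proof.* Condition (S3) follows from (ii) and (B3), after identifying the two index orders.

A $\Pi_1$ formula $e(\bar x)$ says that the increasing $2k$-tuple $\bar x$ consists of the first $k$ and the last $k$ points. Let $M$ be the open interval between its two halves. Then $\exists\bar x\,e\wedge\forall\bar x(e\to M\cong E_n)$ is a $\Pi_{\alpha+1}$ Scott sentence for $A_n$, and similarly for $B$. The $\Sigma_\alpha$ sentence $\sigma_n'=\exists\bar x(e\wedge M\models\sigma_n)$ singles out $A_n$ among the $A_m$ and $B$.

In a $\mathbb Q$-sum of the $A_n$ and $B$, the marked points are exactly the first $k$ and last $k$ points of each summand. An interval that meets two summands contains infinitely many marked points. So $[u,v]$ is a summand if and only if it contains exactly $2k$ marked points. By (5), this is expressed by a formula $c(u,v)$ that is both $\Sigma_\alpha$ and $\Pi_\alpha$. For (S2), put
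$$a_n(u,v)=c(u,v)\wedge\big([u,v]\models\sigma_n'\big),\qquad b(u,v)=c(u,v)\wedge\bigwedge_n\neg a_n(u,v).$$
Lemma 2, applied with the formula $c$, gives a $\Pi_{\alpha+1}$ Scott sentence for $B\mathbb Q$. This completes (S1). ∎

## 6. Limit levels

Let $\lambda$ be a countable limit ordinal.

**Lemma 7.** *Let $E_0,E_1,\dots$ be orders with no endpoints, with no block of size $k$, and with $\Pi_\lambda$ Scott sentences. Then $E_0+k+E_1+k+\cdots$ and $\cdots+k+E_1+k+E_0$ have $\Pi_\lambda$ Scott sentences.*

*Proof.* By symmetry, consider the first order. Let $p_i$ denote the marked point with exactly $i$ marked points to its left. By (5), "$x=p_i$" is $\Sigma_4$. The sentence says that every $p_i$ exists, that every point lies to the left of some $p_i$, and that $(p_{nk-1},p_{nk})\cong E_n$ for each $n$, where $p_{-1}=-\infty$.

The first two clauses are $\Pi_5$. The others are $\Pi_\lambda$ when the ends of the interval are quantified universally. Marked points come in blocks of size $k$, so the sentence determines the order. ∎

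Suppose we have seeds at levels $2\le\alpha_0<\alpha_1<\cdots$ with supremum $\lambda$. Let $C_n^0$ and $C_n^1$ be the orders $X$ and $X+Y$ obtained from the $\alpha_n$-seed. By Proposition 5(b), they are non-isomorphic, have no endpoints, have $\Pi_{\alpha_n+2}$ Scott sentences, and satisfy $C_n^0\equiv_{\alpha_n}C_n^1$. Suppose also that $k,\ell,k'$ are distinct positive integers, none of which is the size of a block in any $C_n^i$.

For a $2$-adic integer $s=\sum_n s_n2^n\in\mathbb Z_2$, with digits $s_n\in\{0,1\}$, put
$$W_s=\sum_{n<\omega}\big(C_n^{s_n}+k\big),\qquad T_s=\sum_{j\in\mathbb Z}\big(W_{s+j}+\ell\big).$$

**Proposition 8.** *The order $W_0$ has complexity $\Pi_\lambda$, and $T_0$ has complexity $\Sigma_{\lambda+1}$. The orders $A_n=k'+W_{2^n}+k'$ and $B=k'+W_0+k'$ form a $\lambda$-seed.*

*Proof.* The displayed copies of $k$ and $\ell$ are exactly the blocks of those sizes, so isomorphisms preserve them. Hence $W_s\cong W_t$ only if $s=t$. Consequently $T_s\cong T_0$ if and only if $s\in\mathbb Z$. By (B3),
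$$s\equiv t\pmod{2^n}\quad\Longrightarrow\quad W_s\equiv_{\alpha_n}W_t.\tag{6}$$

**The order $W_0$.** Each $W_s$ has a $\Pi_\lambda$ Scott sentence by Lemma 7. A $\Sigma_\lambda$ sentence true in $W_0$ has a true disjunct of level below some $\alpha_n$. By (6) it also holds in $W_{2^n}$. So $W_0$ has complexity $\Pi_\lambda$.

**The seed.** Apply Lemma 6 to $E_n=W_{2^n}$ and $F=W_0$, with marker size $k'$. For (i), take the $\Pi_{\alpha_n+2}$ sentence "$(p_{nk-1},p_{nk})\cong C_n^1$" from the proof of Lemma 7. Condition (ii) follows from (6).

**The order $T_0$.** By Lemma 7, the parts of $T_0$ to the left and to the right of a fixed $\ell$-block have $\Pi_\lambda$ Scott sentences. Asserting the existence of $\ell$ consecutive points with these two sides gives a $\Sigma_{\lambda+1}$ Scott sentence.

For the lower bound, regard all the $T_s$ as suborders of the countable order
$$\Omega=\sum_{j\in\mathbb Z}\Big(\sum_{n<\omega}\big(C_n^0+C_n^1+k\big)+\ell\Big).$$
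At position $(j,n)$, the order $T_s$ keeps one of $C_n^0$ and $C_n^1$. The choice depends only on $s$ modulo $2^{n+1}$. So for each finite tuple $\bar d$ in $\Omega$, the set $U_{\bar d}=\{s:\bar d\subseteq T_s\}$ is clopen in $\mathbb Z_2$.

Let $s\in U_{\bar d}$, and let $n$ exceed the second coordinate of every position met by $\bar d$. If $t\equiv s\pmod{2^n}$, then $t\in U_{\bar d}$, and $(T_s,\bar d)\equiv_{\alpha_n}(T_t,\bar d)$ by (B3). Since $n$ can be taken arbitrarily large, the set $\{s\in U_{\bar d}:T_s\models\psi(\bar d)\}$ is open for every $\Sigma_\lambda$ formula $\psi$.

Now let $\varphi=\bigwedge_i\forall\bar x_i\,\psi_i$ be a $\Pi_{\lambda+1}$ sentence, with each $\psi_i\in\Sigma_\lambda$. Then
$$\{s:T_s\models\varphi\}=\bigcap_{i,\bar d}\Big((\mathbb Z_2\setminus U_{\bar d})\cup\{s\in U_{\bar d}:T_s\models\psi_i(\bar d)\}\Big)$$
is a $G_\delta$ set. If $\varphi$ were a Scott sentence for $T_0$, this set would be $\mathbb Z$. But $\mathbb Z$ is countable and dense in the Cantor space $\mathbb Z_2$, so by the Baire category theorem it is not $G_\delta$. ∎

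## 7. Proof of the theorem

Fix a countable ordinal $\mu$. Assign three integers to each $\alpha$ with $3\le\alpha\le\mu$, so that all the assigned integers are distinct and at least $3$. We build an $\alpha$-seed for each $2\le\alpha\le\mu$ by recursion. Stage $\alpha$ uses its own assigned integers as the new marker sizes.

- At stage $2$, use Example 4.
- At stage $\alpha+1$, apply Lemma 6 with $N=1$ to the orders $E_0=X+Y$ and $F=X$ obtained from the $\alpha$-seed. Proposition 5(b) supplies every hypothesis except (iii).
- At a limit stage, use Proposition 8.

None of the sums used in this recursion merges two blocks, since of any two consecutive summands one has no endpoints. By induction, every block present at stage $\alpha$ has size $1$, size $2$, or a size assigned to some stage $\le\alpha$. So the conditions on block sizes in Lemma 6 and Proposition 8 always hold. In particular, the inputs at stage $3$ have only blocks of size at most $2$.

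Proposition 5(a) now gives orders of complexities $\Pi_{\alpha+1}$, $d\text{-}\Sigma_{\alpha+1}$ and $\Sigma_{\alpha+2}$ for $2\le\alpha\le\mu$. Proposition 8 gives $\Pi_\lambda$ and $\Sigma_{\lambda+1}$ for limit $\lambda\le\mu$. All these orders have only finite blocks. Since $\mu$ was arbitrary, this and Section 3 prove the theorem. ∎
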